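# The self-assembly of squares at temperature 1 with fewer than $2n-1$ tile types

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rothemund and Winfree conjectured that an $n\times n$ square cannot self-assemble at temperature 1 from fewer than $2n-1$ tile types. The main theorem of Meunier's *The self-assembly of paths and squares at temperature 1* asserts this bound when the seed is in a corner. We give no simpler proof of that theorem, because it is false. For infinitely many $n$, we construct a system with $3n/2+O(n/\log n)$ tile types and a single seed tile in a corner, whose only terminal assembly is the completely filled $n\times n$ square. This also refutes the conjecture. The construction is explicit, and two short inductions prove it correct.

## 1 Introduction

In algorithmic self-assembly, a structure is specified only by the rules that say which of its components stick together. Winfree's abstract Tile Assembly Model [9] takes these components to be unit squares with glues on their sides, added one by one to a seed. The size of a program is its number of tile types, and the usual test shape is the $n\times n$ square. If a tile can be required to match two neighbors, $O(\log n/\log\log n)$ types are enough [1]. At *temperature 1*, a single match always suffices. For that case, Rothemund and Winfree [8] gave a design with $2n-1$ types and conjectured that it is optimal.

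Maňuch, Stacho and Stoll [4] proved the bound $2n-1$ when adjacent tiles are not allowed to mismatch. Mismatches matter because they let a path be stopped by its own earlier tiles. Meunier [5] used this to build finite *efficient paths*, which span a distance greater than their number of tile types. With $t$ types, the distance was later raised to $2t+o(t)$ by Meunier [6], and to $\Omega(t\log t)$ by Meunier and Regnault [7]. Ivanov and Regnault [3] showed that it is $O(t)$ when the terminal assembly is finite and unique. They list the exact constant for squares as an open question.

These efficient assemblies are sparse, and [5] argues that their savings must disappear when a square is filled. Precisely, Theorem 4.5 of [5] makes the following claim.

> If a temperature 1 system has a one-tile seed at $(0,0)$, and each of its terminal assemblies has domain $\{0,\dots,n-1\}^2$, then it has at least $2n-1$ tile types.

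### 1.1 Main result

We disprove this claim, in the same model.

**Theorem 4.1.** *Let $m\ge1$, and let $n\ge 16\cdot3^m$ be a multiple of $4\cdot 3^m$. There is a tile assembly system $(T,\sigma,1)$, with $\sigma$ a single tile at $(0,0)$, that has exactly one terminal assembly. This assembly has domain $\{0,\dots,n-1\}^2$, and*
$$|T|\le\Big(\frac32+\frac5{2m}\Big)n+(24m+90)\,3^m .$$

For example, $m=6$ and $n=2\,916\,000$ give
$$|T|\le 5\,759\,586<5\,831\,999=2n-1 .$$
Taking $n=4\cdot9^m$ with $m\ge2$ gives $|T|\le 3n/2+O(n/\log n)$.

The proof relies on no earlier result, but it borrows several ideas. Reusing tile types along self-blocking paths is due to Meunier [5]. The closest construction is in [6], which already gains a factor of two from nested stages whose widths grow like powers of 3, and which describes tile sets by programs and tree grammars. Choosing one branch by blocking the others is the mechanism of Cook, Fu and Schweller [2]. Our contribution is a design in which all the repeated parts fit together into a rectangle, with no hole and no competition for a position.

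## 2 Definitions and preliminaries

A *tile type* is a unit square, which cannot be rotated, with a *glue* on each side. A glue is either null, or a label of strength 1. An *assembly* is a partial map from the *cells* of $\mathbb Z^2$ to a finite set $T$ of tile types.

A system $(T,\sigma,1)$ starts from the seed $\sigma$. At each step, a tile may be added to an empty cell if one of its non-null glues equals the facing glue of a neighbor. Its other sides need not match. The assemblies obtained in this way are *producible*, and those that admit no further step are *terminal*.

All intervals are intervals of integers. We write $p_1\to p_2\to\cdots$ for the path that joins the cells $p_1,p_2,\dots$ by horizontal and vertical segments.

### 2.1 Pieces and calls

We describe a tile set by a list of pieces, each in its own coordinates. A *piece* is a finite set of cells, with a rooted spanning tree whose edges join adjacent cells. The *input* of a cell is the side facing its parent. The input of the root is specified separately, except in the starting piece, whose root is the seed and has no input. Any other side not used by the tree may *call* a piece. A piece called northwards must have its root's input on the south, and likewise for the other directions.

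Each cell of each piece is one tile type $t$, with the following glues:

- Its input has label $t$.
- A side that faces a child $t'$, or calls a piece with root $t'$, has label $t'$. These sides are its *outputs*.
- Its other sides are null.

All outputs with label $t$ point in the same direction. Hence only a tile of type $t$ can bind to such an output. A piece is paid for once, however often it is called.

The *unfolding* is the following rooted tree of positioned tiles. Its root is the seed. Suppose that a node $u$ has an output with label $t$, facing the cell $p$. If an **ancestor** of $u$ lies at $p$, that output is *blocked*. Otherwise, $u$ has a child of type $t$ at $p$. A set of nodes *fills* a region if it has exactly one node in each cell of the region, and none elsewhere.

**Lemma 2.1.** *If the unfolding fills a finite region, then it is the only terminal assembly.*

*Proof.* We show by induction that every producible assembly $\beta$ is a part of the unfolding that is closed under taking ancestors. A tile added to $\beta$ binds to a side of some $u\in\beta$ that faces an empty cell. This side is neither the input of $u$ nor a blocked output, since those face ancestors of $u$. So it is an unblocked output, and the new tile is the corresponding child of $u$.

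In particular, nothing can be added to the whole unfolding. If $\beta$ is not the whole unfolding, then some missing node has its parent in $\beta$, and that node can be added. ∎

### 2.2 The known upper bound

The comb of [8] has $n$ types in its bottom row. Each of them calls the same vertical tooth, made of $n-1$ further types.

We will use teeth of half that height, called *towers*, and stack two combs. To start the upper comb, we need a structure that climbs as high as a tower, on almost the same tile types, but that continues at the top. We call it a *lift*.

## 3 Building towers and lifts

Fix $m\ge1$ and $h\ge6$. Towers and lifts of order $i\le m$ have $i$ storeys of height $h$, and both climb on the same *masts* $M_i,\dots,M_1$.

Each mast sends two *probes*, $L$ and $R$, back down to its floor. The floor of a tower blocks both. The floor of a lift lets $R$ through, and $R$ raises a second mast. The probe $L$ of that mast then climbs between the two masts and starts the next floor. The same two probes serve all the storeys, because the width of the masts determines which of their calls succeeds.

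### 3.1 The pieces

Whenever an index $i$ is fixed, we write
$$q=3^i,\qquad J_i=\{8\cdot3^j: 1\le j<i\}\subseteq[2,3q).$$
When a piece is given by paths, they form its tree, and the first cell listed is its root.

**Fillers $U_\ell$ and $D_\ell$, for $1\le\ell\le h$.** The piece $U_\ell$ is one cell with input south. If $\ell>1$, it calls $U_{\ell-1}$ northwards. Thus a call to $U_\ell$ grows a column of $\ell$ tiles upwards. Symmetrically, $D_\ell$ grows a column of $\ell$ tiles downwards.

**Masts $M_i$, for $1\le i\le m$** (input south). A mast has four parts:

- the *pole* $(0,2)\to(0,h-1)$;
- the *west arm* $(0,h-1)\to(-q,h-1)\to(-q,h-2)\to(-1,h-2)$;
- the *east arm* $(0,h-2)\to(3q-1,h-2)\to(3q-1,h-3)\to(1,h-3)$;
- the *roof* $(0,h-1)\to(3q-1,h-1)$.

It makes these calls:

- The cell $(-1,h-2)$ calls $L$ southwards, and $(1,h-3)$ calls $R$ southwards.
- For $x\in[2,3q)\setminus J_i$, the cell $(x,h-3)$ calls $D_{h-4}$ southwards.
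- If $i>1$, then for $x\in\{-2q/3,\ 2q/3,\ 2q\}$, the cell $(x+1,h-1)$ calls $F_{i-1}$ northwards. That copy of $F_{i-1}$ has its origin at $(x,h)$.

**The probe $R$** (input north). It consists of the path
$$(1,h-4)\to(1,0)\to(8\cdot3^m,0)$$
and the cells $(8\cdot3^j,1)$ for $1\le j\le m$. The cell $(8\cdot3^j,1)$ is a child of the cell below it, and calls $M_j$ northwards. That copy of $M_j$ has its origin at $(8\cdot3^j,0)$.

**The probe $L$** (input north). It is the path
$$(-1,h-3)\to(-1,1)\to(-2,1)\to(-2,h-3)\to(-5\cdot3^m,h-3).$$
Each of its cells $(x,h-3)$ with $x\le-3$ calls $D_{h-4}$ southwards. For $1\le j\le m$, the cell $(-2\cdot3^j,h-3)$ also calls $G_{j-1}$ northwards.

Both probes have the same origin as the mast that calls them.

The remaining pieces are the floors. We give their cells and a path, the *trunk*, that starts at the root. The tree is any fixed spanning tree containing the trunk.

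**Tower floors $F_i$, for $1\le i\le m$** (input south). The cells are $[-q,3q)\times\{0\}$, together with $(-1,1)$ and $(0,1)$. The trunk is
$$(1,0)\to(-1,0)\to(-1,1)\to(0,1).$$
All calls are northwards. The cell $(0,1)$ calls $M_i$. The cell $(x,0)$ calls $U_{h-3}$ if $x\in[-q,-2]$, and $U_{h-4}$ if $x\in J_i$.

**Lift floors $G_i$, for $1\le i\le m$** (input south). The cells are those of $[-q,11q)\times[-2,0]$ outside $[1,8q]\times\{0\}$, together with $(-1,1)$ and $(0,1)$. The trunk is
$$\begin{aligned}(8q,-2)&\to(8q+2,-2)\to(8q+2,0)\to(8q+1,0)\\&\to(8q+1,-1)\to(-1,-1)\to(-1,1)\to(0,1).\end{aligned}$$
All calls are northwards. The cell $(0,1)$ calls $M_i$. The cell $(x,0)$ calls $U_{h-3}$ if $x\in[-q,-2]$, and $U_{h-4}$ if $x\in 8q+J_i$.

**The last floor $G_0$** (input south). The cells are $[-1,11)\times[-2,-1]$, with any spanning tree rooted at $(8,-2)$. The cell $(5,-1)$ calls northwards a piece $H$, defined in Section 4.

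```
row    tower           lift
  6    MMMMMMMMMMMM    MMMMMMMMMMMM000000000000MMMMMMMMMMMM
  5    MMMMMMMMMMMM    MMMMMMMMMMMM000000000000MMMMMMMMMMMM
  4    ^^lMMMMMMMMM    ^^lMMMMMMMMMLLLLLLLLLLLLLLLMMMMMMMMM
  3    ^^lMrvvvvvvv    ^^lMRvvvvvvvvvvvvvvvvvvvvLLMrvvvvvvv
  2    ^^lMrvvvvvvv    ^^lMRvvvvvvvvvvvvvvvvvvvvLLMrvvvvvvv
  1    ^^FFrvvvvvvv    ^^GGRvvvvvvvvvvvvvvvvvvvvLLRrvvvvvvv
  0    FFFFFFFFFFFF    GGGGRRRRRRRRRRRRRRRRRRRRRRRRGGGGGGGG
 -1                    GGGGGGGGGGGGGGGGGGGGGGGGGGGGGGGGGGGG
 -2                    GGGGGGGGGGGGGGGGGGGGGGGGGGGGGGGGGGGG
```

*Figure 1. The tower and the lift of order 1, for $h=7$. Each drawing starts at column $-3$. The letters `l` and `r` mark probes that are blocked on their way down. Fillers are `^` and `v`, and `0` marks $G_0$.*

### 3.2 Towers and lifts are filled rectangles

In both proofs below, we follow every call and name the ancestor responsible for each blocked output. We then check that the cells obtained are distinct and cover the stated rectangle. This check also shows that no other output is blocked, and that the smaller rectangles used in the induction contain no earlier tile.

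**Lemma 3.1 (towers).** *Let $1\le i\le m$. Let $u$ be a node of the unfolding whose type is the root of $F_i$, and use the coordinates of this copy of $F_i$. If no proper ancestor of $u$ lies in*
$$[-q,3q)\times[0,ih),$$
*then the subtree at $u$ fills this rectangle.*

*Proof.* The floor grows and calls $M_i$. The cells $(-1,1)$ and $(1,0)$ are on the trunk, so they are ancestors of both probes. The first blocks $L$ after the cell $(-1,2)$. The second blocks $R$ after the cell $(1,1)$. Neither probe reaches any of its calls.

The floor covers row $0$, and the mast covers rows $h-2$ and $h-1$. Rows $1$ to $h-3$ are covered as follows.

| Columns | Contents, from bottom to top |
|---|---|
| $[-q,-2]$ | $U_{h-3}$ |
| $-1$ | floor in row $1$, then $L$ |
| $0$ | floor in row $1$, then the pole |
| $1$ | $R$, then the east arm in row $h-3$ |
| $J_i$ | $U_{h-4}$, then the east arm in row $h-3$ |
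| $[2,3q)\setminus J_i$ | $D_{h-4}$, then the east arm in row $h-3$ |

This fills $[-q,3q)\times[0,h)$, and proves the case $i=1$. For $i>1$, only the three calls to $F_{i-1}$ remain. By induction, they fill rows $[h,ih)$ in columns $[-q,q/3)$, $[q/3,5q/3)$ and $[5q/3,3q)$ respectively. ∎

**Lemma 3.2 (lifts).** *Let $0\le i\le m$. Let $u$ be a node of the unfolding whose type is the root of $G_i$, and use the coordinates of this copy of $G_i$. Suppose that no proper ancestor of $u$ lies in*
$$[-q,11q)\times[-2,ih).$$
*Then the subtree at $u$, without following calls to $H$, fills this rectangle. It calls $H$ exactly once, northwards from $(5q,ih-1)$.*

*Proof.* For $i=0$, this is the definition of $G_0$. Let $i\ge1$. The floor calls a copy $M$ of $M_i$ with origin $(0,0)$. The trunk cells $(-1,1)$ and $(8q+1,0)$ are ancestors of everything that grows from $M$. We follow the probes.

1. **The probe $L$ of $M$** is blocked by $(-1,1)$, as in a tower.

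2. **The probe $R$ of $M$** descends to $(1,0)$ and runs east to $(8q,0)$. There it is blocked by $(8q+1,0)$, or simply ends if $i=m$. So it calls $M_j$ exactly for $j\le i$. Every cell of the east arm of $M$ is an ancestor of this probe.

   - For $j<i$, the pole of $M_j$ rises in column $8\cdot3^j\in J_i$, and is blocked by that arm in row $h-3$. It occupies rows $2$ to $h-4$, where a pole has no branch and no call.
   - For $j=i$, the pole rises in column $8q$, beyond the arm. It grows into a complete copy $M'$ of $M_i$, with origin $(8q,0)$.

3. **The probe $R$ of $M'$** descends column $8q+1$ and is blocked by $(8q+1,0)$, before any call.

4. **The probe $L$ of $M'$** descends column $8q-1$ to row $1$. It climbs column $8q-2$ to row $h-3$, and runs west to $(3q,h-3)$. There it is blocked by the cell $(3q-1,h-3)$ of the east arm of $M$, or simply ends if $i=m$. Its call to $G_{j-1}$ belongs to column $8q-2\cdot3^j$.

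   - For $j<i$, this column lies in $[7q,8q)$. The call is blocked by the west arm of $M'$, every cell of which is an ancestor of this probe.
   - For $j>i$, this column is at most $2q$, and is not reached.
   - For $j=i$, the call places the root of $G_{i-1}$ at $(6q,h-2)$.

We now account for all the cells. The floor and the probe of step 2 cover rows $-2$ to $0$. Rows $1$ to $h-3$ are covered as follows.

| Columns | Contents, from bottom to top |
|---|---|
| $[-q,1]$ | as in a tower |
| $J_i$ | $R$ in row $1$, a blocked pole, then the east arm of $M$ in row $h-3$ |
| $[2,3q)\setminus J_i$ | $D_{h-4}$, then the east arm of $M$ in row $h-3$ |
| $[3q,8q-3]$ | $D_{h-4}$, then the probe of step 4 in row $h-3$ |
| $8q-2$ and $8q-1$ | the probe of step 4 |
| $8q$ | $R$ in row $1$, then the pole of $M'$ |
| $[8q+1,11q)$ | as in columns $[1,3q)$ of a tower |

By Lemma 3.1, the mast $M$ and the towers it calls, if any, cover rows $[h-2,ih)$ in columns $[-q,3q)$. Likewise, $M'$ and its towers cover these rows in columns $[7q,11q)$. What remains is
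$$[3q,7q)\times[h-2,ih).$$

The root of $G_{i-1}$ is $(8q/3,-2)$ in its own coordinates, so the copy called in step 4 has origin $(10q/3,h)$. Its rectangle is therefore exactly the remaining one. By induction, it fills this rectangle and calls $H$ once, from row $ih-1$ and column $10q/3+5q/3=5q$. ∎

## 4 Building filled squares with fewer than $2n-1$ tile types

### 4.1 Two combs and a lift

**Theorem 4.1.** *Let $m\ge1$, and let $n\ge 16\cdot3^m$ be a multiple of $4\cdot 3^m$. There is a tile assembly system $(T,\sigma,1)$, with $\sigma$ a single tile at $(0,0)$, that has exactly one terminal assembly. This assembly has domain $\{0,\dots,n-1\}^2$, and*
$$|T|\le\Big(\frac32+\frac5{2m}\Big)n+(24m+90)\,3^m .$$

*Proof.* Let $r=3^m$, and write $n/2=mh+b$ with $3\le b\le m+2$. Since $n/2\ge8r\ge m^2+6m+2$, we have $h\ge m+5$. In particular, $h\ge6$ and $h\ge b$. Take the pieces of Section 3.1 and add three more.

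- **The starting piece $S$** is $[0,12r)\times[0,b-2)$, with any spanning tree rooted at the seed $(0,0)$. The cell $(9r,b-3)$ calls $G_m$ northwards, and $(12r-1,0)$ calls $K$ eastwards.
- **The landing $H$** (input south) is $[0,12r)\times[0,b)$, with any spanning tree rooted at $(6r,0)$. The cell $(12r-1,0)$ calls $K$ eastwards.
- **The spine $K$** (input west) is the path $(12r,0)\to(12r,b-1)\to(n-1,b-1)$. Each of its cells $(x,b-1)$ with $x>12r$ calls $D_{b-1}$ southwards.

Moreover, in both $H$ and $K$, every cell $(x,b-1)$ with $x\equiv r+1\pmod{4r}$ calls $F_m$ northwards. The copy called from column $4rk+r+1$ has origin $(4rk+r,b)$. Its rectangle in Lemma 3.1 is therefore $[4rk,4r(k+1))\times[b,n/2)$.

*The shape.* The copy of $G_m$ called by $S$ has origin $(r,b)$. By Lemma 3.2, it fills $[0,12r)\times[b-2,n/2)$ and calls $H$ from $(6r,n/2-1)$. This puts the origin of $H$ at $(0,n/2)$. The unfolding thus consists of the following parts. Their regions are disjoint, so Lemma 3.1 applies to each tower.

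| Part | Region filled |
|---|---|
| $S$ and the lift | $[0,12r)\times[0,n/2)$ |
| the spine called by $S$, its fillers and its towers | $[12r,n)\times[0,n/2)$ |
| $H$ and its three towers | $[0,12r)\times[n/2,n)$ |
| the spine called by $H$, its fillers and its towers | $[12r,n)\times[n/2,n)$ |

So the unfolding fills the square. By Lemma 2.1, it is the only terminal assembly.

*The number of tile types.* We count the cells of the pieces.

| Pieces | Cells |
|---|---|
| all fillers | $2h$ |
| $M_i$, for each $1\le i\le m$ | $h+11\cdot3^i-5$ |
| $F_i$ and $G_i$, for each $1\le i\le m$ | $32\cdot3^i+4$ |
| $R$ | $h+8r+m-4$ |
| $L$ | $2h+5r-8$ |
| $G_0$, $S$ and $H$ | $24+24r(b-1)$ |
| $K$ | $n-12r+b-1$ |

Since $\sum_{i=1}^m3^i=3(r-1)/2$, the total is
$$|T|=n+(m+5)h+\Big(24b+\frac{83}{2}\Big)r+b-\frac{107}{2}.$$
The stated bound follows from $h\le n/(2m)$, $b\le m+2$ and $m\le r/2$. ∎

### 4.2 Where the earlier argument fails

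The proof of Theorem 4.5 in [5] tries to eliminate every path that saves tile types, by restarting its final stretch from an earlier tile of the same type. Case 2(a) of that proof asserts that a restart translated to the left must cause a collision, which can be used to break the path.

In our system, the path from the seed to $(n-1,n-1)$ visits the root of $M_m$ at $(9r,b+2)$, in the second mast of the lift. It visits the same type again at $(n-3r,n/2+b+2)$, in the last tower. Restarting the final stretch from the earlier of these two tiles translates it down and to the left. But the translated path is simply a branch of the terminal assembly, running up that second mast and the towers above it. It collides with nothing, and the original path still grows.

## 5 Future work

Our towers have a fixed width, so the construction requires $n$ to be a multiple of that width.

**Open Problem 1.** Can every sufficiently large square be assembled at temperature 1 with fewer than $2n-1$ tile types?

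Ivanov and Regnault [3, Theorem 1] prove that if a temperature 1 system has a unique terminal assembly, and it is finite, then its extreme columns are at distance at most $7|\sigma|+58|T|+30$. For a uniquely assembled square with a one-tile seed, this gives $|T|\ge(n-38)/58$. Our construction saves tile types in the vertical direction only, and still spends about $n$ types on the spine.

**Open Problem 2.** Let $c(n)$ be the least number of tile types that uniquely assemble the $n\times n$ square at temperature 1, from one seed tile. We now know that $1/58\le\liminf c(n)/n\le3/2$. What is this lower limit?

Finally, Corollary 4.6 of [5] claims the lower bound $n$, for any position of the seed and without assuming a unique terminal assembly. Our example does not contradict this bound, but its proof rests on the argument refuted here.

**Open Problem 3.** Must a temperature 1 system with a one-tile seed have at least $n$ tile types if all its terminal assemblies are the same filled $n\times n$ square in shape?
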